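\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{booktabs}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\title[The convex hull of a system of regular polygons]{The maximum area of the convex hull of a system of regular polygons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bezdek, Bra\ss{} and Harborth asked for the largest area of the convex hull of $n$ congruent regular $k$-gons joined edge to edge. Exact answers were known for triangles, squares and, by a recent theorem of Gaur, hexagons. We give the exact maximum for every even $k\ge6$ and every $n$. It is attained by a semicircular path whose steps are rounded to the available directions. We also find the exact maximum for every odd $k\ge5$ and every $n\ge Ck$, where $C$ is an absolute constant. In this range a zigzag along half of a regular $2k$-gon is extremal, as Kurz suggested.
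\end{abstract}

\maketitle

\section{Introduction}

Regular pentagons and octagons do not tile a floor, but one can still glue them along their edges into a fence. A fence that is meant to span a large area should bend like a semicircle. However, it can turn only by certain angles, and its pieces have a thickness, so a branched shape might do better. We show that for an even number of sides branching never helps, and that the best fence is obtained by rounding the directions of a semicircle. With an odd number of sides a fence cannot even run straight. We solve this case for all long fences.

A \emph{$k$-polyomino} is a finite system of congruent regular $k$-gons, called cells, which have disjoint interiors and are connected through common edges. Let $M_k(n)$ be the largest area of the convex hull of a $k$-polyomino with $n$ cells. Bezdek, Bra\ss{} and Harborth~\cite{BBH} determined $M_4(n)$ and raised the problem for general $k$; see also \cite[Section~4]{Kurz} and \cite[Section~4]{KK}. Steffanov\'a settled $k=3$, as reported in~\cite{Gaur}. Gaur~\cite{Gaur} proved that $M_6(n)$ is $\frac16\lceil n^2+\frac{14}3n\rceil$ times the area of a cell, which confirmed a conjecture from~\cite{Kurz}.

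Kurz takes up general $k$ in \cite[Section~II.9]{Kurz26}. He reports that he knows no earlier result for $k\ne3,4,6$, and for odd $k$ he proposes a zigzag that follows half of a regular $2k$-gon. We have seen only part of that section, and we claim no priority for the half-polygon shapes or for the leading term of $M_k(n)$. Our subject is the exact value. The continuous analogue, in which the semicircle is the only optimal connected set, is treated by Tilli~\cite{Tilli}.

Let $k\ge5$. We give the cells inradius $\frac12$, so that adjacent centres have distance one. Put
\[
\alpha=\frac\pi k,\qquad R=\frac1{2\cos\alpha},\qquad A=\frac k4\tan\alpha,\qquad u(\theta)=(\cos\theta,\sin\theta).
\]
A cell has circumradius $R$ and area $A$. For $1\le r<n$ let $\varphi_r$ be the element of $\Lambda_r=\alpha+r\pi+2\alpha\mathbb Z$ with
\[
\varphi_r-\alpha\le r\pi/n<\varphi_r+\alpha.
\]
We call $r$ a \emph{tie} if equality holds on the left. The \emph{rounded semicircle} is the path of $n$ cells whose consecutive centres differ by $u(\varphi_1),\dots,u(\varphi_{n-1})$. Let $S_r$ be the value at $r\pi/n$ of the affine function that agrees with the sine at $\varphi_r\pm\alpha$, and put
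\[
E_k(n)=\frac n2\sum_{r=1}^{n-1}S_r+\sin\alpha\tan\alpha\sum_{r\text{ not a tie}}\sin\varphi_r .
\]

\begin{theorem}\label{thm:even}
Let $k\ge6$ be even. Put $h=\frac12$ if $4\mid k$ and $h=R$ otherwise. For every $n\ge1$,
\[
M_k(n)=A+(n-1)h+\tfrac12E_k(n),
\]
and the rounded semicircle attains this value.
\end{theorem}

The case $k=6$ is Gaur's theorem; for $n=3,4,5$ the formula gives $6M_6(n)/A=23,35,49$. If $k/2$ divides $n$, the formula becomes
\[
M_k(n)=\frac{n^2}{2k}\cot\alpha+(n-1)h+\Bigl(\frac nk+\frac k4-\frac12\Bigr)\tan\alpha .
\]

For odd $k$ we need more constants. Put $c=\cos\frac\alpha2$ and $\delta=\frac12R^2\sin\alpha\,(1-\cos\alpha)$, and let
\[
\begin{aligned}
h&=Rc+\delta,& b&=\tfrac12\sin\alpha-2\delta&&\text{if }k\equiv1\pmod4,\\
h&=Rc-\delta,& b&=\tfrac12\sin\alpha+2\delta-c(2R-1)&&\text{if }k\equiv3\pmod4.
\end{aligned}
\]
A tuple $L=(L_0,\dots,L_{k-1})$ of nonnegative integers is \emph{admissible} if its sum is $n-2$ and $L_1,\dots,L_{k-1}$ are odd. It defines a path $Z(L)$ with steps $u(\theta_1),\dots,u(\theta_{n-1})$ as follows. We have $\theta_1=0$ for odd $n$ and $\theta_1=\alpha$ for even $n$. The angle changes by $\pm\alpha$ from each step to the next. It first crosses $[0,\alpha]$ exactly $L_0$ times, then $[\alpha,2\alpha]$ exactly $L_1$ times, and so on, ending at $\pi$. Finally let
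\[
Q(W_0,\dots,W_{k-1})=\sum_{i<j}W_iW_j\sin\bigl((j-i)\alpha\bigr).
\]

\begin{theorem}\label{thm:odd}
There is an absolute constant $C$ such that the following holds for all odd $k\ge5$ and all $n\ge Ck$. If $n$ is odd, then
\[
M_k(n)=A+(n-1)h+\tfrac b2(n-k-2)+\tfrac12E_k(n),
\]
and the rounded semicircle attains this value. If $n$ is even, then
\begin{multline*}
M_k(n)=A+(n-1)h+\tfrac b2(n-k-1)+\bigl(\tfrac k8+\tfrac R2\bigr)\sin\alpha+\delta\\
+\tfrac12c^2\max_{L\text{ admissible}}Q(L_0+2R+1,L_1,\dots,L_{k-1}),
\end{multline*}
and $Z(L)$ attains this value for every maximising $L$.
\end{theorem}

Admissible tuples exist only for $n>k$, so the range in which we prove that some $Z(L)$ is extremal is optimal up to the value of $C$. We do not compute $C$, and odd $k$ with $n<Ck$ remains open.

As in~\cite{Gaur}, we work with a spanning tree and split the hull area into the area spanned by the centres and a boundary term. For hexagons these two parts can be bounded separately. For general $k$ this fails, because three legs at $120^\circ$ can have a larger boundary term than every path with the same steps. Section~\ref{sec:setup} therefore keeps both parts in one function of a marked tree. Section~\ref{sec:round} solves the rounding problem. Section~\ref{sec:even} proves Theorem~\ref{thm:even} by a symmetrisation in the manner of Zykov and of Motzkin and Straus~\cite{MS}. Sections~\ref{sec:zigzag} and~\ref{sec:odd} treat odd $k$, and Section~\ref{sec:open} collects the remaining questions.

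\section{Marked trees and the area inequality}\label{sec:setup}

Throughout, $s=n-1$. Let $K$ be the polygon with vertices $-Ru(2j\alpha)$, $j\in\mathbb Z$, and let $U$ be the set of its outer unit edge normals. Adjacent cells are point reflections of each other. After a rotation every cell is therefore $x+K$ or $x-K$, and the signs alternate along a spanning tree. For even $k$ we have $K=-K$ and $U=-U$.

A \emph{marked tree} consists of the following data.
\begin{itemize}
\item A tree whose vertices have positions in the plane and signs $\sigma(x)=\pm1$. Adjacent vertices $x,y$ have opposite signs, and the \emph{step} $y-x$ lies in $\sigma(x)U$. The cells $x+\sigma(x)K$ may overlap.
\item A cyclic sequence $p_1,\dots,p_N$ of vertices, called \emph{marks}, with repetitions allowed. The tree path from $p_i$ to $p_{i+1}$ is \emph{pocket} $i$, and $X_i=p_{i+1}-p_i$ is its \emph{lid}. Every edge must lie in two pockets or in none.
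\end{itemize}
The \emph{label} of an edge is the set of its pockets. The pockets form a closed walk in a tree, so the two pockets of an edge traverse it in opposite directions.

For vertices $x,y$ of the tree put
\begin{equation}\label{eq:ell}
\ell(x,y)=\max\Bigl(\tfrac12\det(v+v',y-x)+\delta\,\frac\omega\alpha\Bigr).
\end{equation}
The maximum runs over the vertices $v$ of $\sigma(x)K$ and $v'$ of $\sigma(y)K$ for which the angle $\omega$ from $v$ to $v'$ is $0$ or $\pm\alpha$. If $k$ is even or the signs agree, then $v=v'$ and the second term vanishes. The \emph{value} of the marked tree is
\[
\Phi=B+\sum_{i=1}^N\ell(p_i,p_{i+1}),\qquad B=\frac12\sum_{i<j}\det(X_i,X_j).
\]
Here $B$ is the signed area of the polygon $p_1\dots p_N$. We always merge equal consecutive marks, which does not change $\Phi$. Then $N\le2n$ and $\sum|X_i|\le2n$. Let $\Phi_n$ be the largest value of a marked tree with $n$ vertices.

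\begin{lemma}\label{lem:area}
We have $M_k(n)\le A+\Phi_n$.
\end{lemma}

\begin{proof}
Take a $k$-polyomino and a spanning tree. Let $q_1,\dots,q_N$ be the vertices of the hull in counterclockwise order. The angles of a cell are obtuse, so $q_i$ lies in exactly one cell. Let $p_i$ be its centre and put $v_i=q_i-p_i$. The tree, drawn with straight edges, and the segments $p_iq_i$ form a plane tree inside the hull. Removing an edge therefore splits the $q_i$ into two cyclic intervals, one of which may be empty. So we have a marked tree. The shoelace formula gives the hull area as
\begin{equation}\label{eq:shoe}
B+\frac12\sum_i\det(v_i+v_{i+1},X_i)+\frac12\sum_i\det(v_i,v_{i+1}).
\end{equation}
Both $v_i$ and $v_{i+1}$ make an angle of at most $\alpha$ with the outer normal of $q_iq_{i+1}$. Hence the angles $\omega_i$ from $v_i$ to $v_{i+1}$ lie in $\{0,\pm\alpha,\pm2\alpha\}$ and have sum $2\pi$. The number $\frac12\det(v_i,v_{i+1})-A\omega_i/2\pi$ is $\pm\delta$ if $\omega_i=\pm\alpha$, and it is zero otherwise. If $\omega_i=\pm2\alpha$, then $\frac12\det(v_i+v_{i+1},X_i)$ is the mean of two terms allowed in~\eqref{eq:ell}. Thus \eqref{eq:shoe} is at most $A+\Phi$.
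\end{proof}

We say that two edges \emph{interact} if their labels have exactly one common element.

\begin{lemma}\label{lem:pairs}
As a function of the edge vectors, $B$ is a sum of terms $\pm\frac12\det(e,f)$, one for each pair of interacting edges.
\end{lemma}

\begin{proof}
Let $e$ occur in $X_i$ and $-e$ in $X_j$. Let $f$ occur in $X_{i'}$ and $-f$ in $X_{j'}$. The coefficient of $\frac12\det(e,f)$ is
\[
\operatorname{sgn}(i'-i)-\operatorname{sgn}(j'-i)-\operatorname{sgn}(i'-j)+\operatorname{sgn}(j'-j).
\]
This is $\pm1$ for interacting edges. It is zero for equal labels, and for disjoint labels that do not interlace cyclically. Labels never interlace, because the closed walk is on the same side of $e$ at both traversals of $f$.
\end{proof}

\section{The rounding estimate}\label{sec:round}

For angles $\theta=(\theta_1,\dots,\theta_s)$ put
\[
E(\theta)=\sum_{i<j}\sin(\theta_j-\theta_i)+2R\sum_j\sin\theta_j .
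\]
The next proof treats each index distance $j-i$ separately. This idea is familiar from evenly spaced lattice configurations~\cite{Hubbard}.

\begin{lemma}\label{lem:round}
Suppose that $ks$ is even. Let $\theta_j\in\Lambda_j\cap[0,\pi]$, with $\theta_j-\theta_i\ge-\alpha$ for $i<j$. Then $E(\theta)\le E(\varphi)=E_k(n)$.
\end{lemma}

\begin{proof}
Put $z_r=r\pi/n$. Let $a_r=\frac{\tan\alpha}\alpha\cos z_r$ if $r$ is a tie, and $a_r=\frac{\sin\alpha}\alpha\cos\varphi_r$ otherwise. Since $ks$ is even, $x\mapsto\pi-x$ maps $\Lambda_r$ to $\Lambda_{n-r}$. Hence $S_{n-r}=S_r$ and $a_{n-r}=-a_r$. Note that $0\le\varphi_r\le\pi$, and that $\alpha\le z_r\le\pi-\alpha$ for a tie.

The sine is a concave sequence on $(\Lambda_r+\alpha)\cap[-\alpha,\pi+\alpha]$. On this set
\begin{equation}\label{eq:line}
\sin x\le S_r+a_r(x-z_r),\qquad\text{with equality if }|x-z_r|<2\alpha.
\end{equation}
Indeed, if $r$ is not a tie, the right side is the chord between $\varphi_r\pm\alpha$. For a tie, $a_r$ lies between the slopes $\frac{\sin\alpha}\alpha\cos(z_r\pm\alpha)$ of the two chords at $z_r$, because
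$\cos z_r-\cos\alpha\cos(z_r\pm\alpha)=\pm\sin\alpha\sin(z_r\pm\alpha)$.

Apply~\eqref{eq:line} to $x=\theta_j-\theta_i$ with $r=j-i$, and sum. The coefficient of $\theta_j-z_j$ is $\sum_{r<j}a_r-\sum_{r<n-j}a_r=-a_j$. Also $\sum_r(s-r)S_r=(\frac n2-1)\sum_rS_r$. So
\[
E(\theta)\le\frac n2\sum_rS_r+\sum_j\bigl(2R\sin\theta_j-S_j-a_j(\theta_j-z_j)\bigr),
\]
with equality for $\theta=\varphi$.

The $j$th summand is concave in $\theta_j\in[0,\pi]$. Its chords from $\varphi_j$ to $\varphi_j\pm2\alpha$ have slopes $\frac{\tan\alpha}\alpha\cos(\varphi_j\pm\alpha)-a_j$. If $j$ is not a tie, these equal $\mp\frac1\alpha\tan\alpha\sin\alpha\sin\varphi_j$. For a tie the summand takes equal values at $z_j\pm\alpha$. In both cases its maximum on $\Lambda_j\cap[0,\pi]$ is at $\varphi_j$. This maximum is zero for a tie, and otherwise it is $(2R-\cos\alpha)\sin\varphi_j=\sin\alpha\tan\alpha\sin\varphi_j$.
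\end{proof}

\section{Proof of Theorem~\ref{thm:even}}\label{sec:even}

Let $k\ge6$ be even and put $F(n)=sh+\frac12E_k(n)$. Now $\ell(x,y)=\|y-x\|$, where $\|X\|=\max_{v\in K}\det(v,X)$ is a norm. Every step has norm $h$. For any steps $e_1,\dots,e_s$ and any vertex $v$ of $K$,
\begin{equation}\label{eq:star}
sh+\frac12\sum_{i<j}|\det(e_i,e_j)|+\sum_j|\det(v,e_j)|\le F(n).
\end{equation}
To see this, rotate $v$ to $Ru(0)$, change the signs of the steps so that they point upwards, sort them by angle and use Lemma~\ref{lem:round}. The steps $u(\varphi_j)$ give equality, so $F$ is increasing.

We first compare $F(n)$ with trees that have three straight legs.

\begin{lemma}\label{lem:tripod}
Let $Y_i=m_ie_i$ for $i=1,2,3$, where the $e_i$ are steps and the $m_i$ are positive integers with sum $s$. Let $\Delta$ be the area of the triangle $Y_1Y_2Y_3$. Then
\[
T:=\Delta+\|Y_3-Y_2\|+\|Y_1-Y_3\|+\|Y_2-Y_1\|\le F(n).
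\]
\end{lemma}

\begin{proof}
\emph{The cases $k=6$ and $k=8$.} Let the vertices $v_1,v_2,v_3$ attain the three norms. Their sum is
\[
\det(v_2-v_3,Y_1)+\det(v_3-v_1,Y_2)+\det(v_1-v_2,Y_3).
\]
We may assume that the angle between $v_2$ and $v_3$ is at most $120^\circ$. Then $v_2-v_3$ is zero, a side or a shortest diagonal. Hence $|\det(v_2-v_3,e_1)|$ is at most $\sqrt3/2$ for $k=6$ and at most $\sqrt2/2$ for $k=8$. In both cases this bound equals $h+R\sin\alpha\le h+|\det(v_1,e_1)|$. So for each $i$ the term with $Y_i$ is at most $m_i(h+|\det(v_1,e_i)|)$. As $\Delta\le\frac12\sum_{i<j}|\det(Y_i,Y_j)|$, the claim follows from~\eqref{eq:star}.

From now on $k\ge10$. Put $\varepsilon=2R-1$, so that $\frac12\alpha^2\le\varepsilon\le0.522\,\alpha^2$.

\emph{A lower bound for $F$.} Let $r$ not be a tie, write $z=r\pi/n=\varphi_r+t\alpha$ and put $d=\sin z-S_r$. This interpolation error is the integral of the sine against a nonnegative tent function on $[\varphi_r-\alpha,\varphi_r+\alpha]$ with mass $\frac12\alpha^2(1-t^2)$ and barycentre $\varphi_r+t\alpha/3$. The sine is concave and nonnegative on that interval. Hence $d\le\frac12\alpha^2(1-t^2)\sin(\varphi_r+t\alpha/3)$, and
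\[
\sin(\varphi_r+t\alpha/3)\le\min\Bigl\{\bigl(1+\tfrac{|t|}3\bigr)\sin\varphi_r,\ \frac{1-|t|/3}{1-|t|}\sin z\Bigr\}.
\]
Thus $d\le\frac{37}{72}\alpha^2\sin\varphi_r$ and $d\le\frac23\alpha^2\sin z$. Since $\sin\alpha\tan\alpha\ge\alpha^2$, the index $r$ contributes at least $\frac n2\sin z-(\frac n2-1.94)d$ to $E_k(n)$. A tie contributes $\frac n2\sin z$. Summing gives, for $n\ge4$,
\begin{equation}\label{eq:lower}
F(n)\ge sh+\frac14\Bigl(n-\frac23\alpha^2(n-3.88)\Bigr)\cot\frac\pi{2n}.
\end{equation}

\emph{The case $n\ge6$.} Let $p$ be the Euclidean perimeter of the triangle, so that $T\le\Delta+Rp$. In complex notation, with a suitable primitive cube root of unity $\zeta$,
\[
s^2\ge|Y_1+\zeta Y_2+\zeta^2Y_3|^2=\frac12\sum_{i<j}|Y_i-Y_j|^2+2\sqrt3\,\Delta\ge\frac{p^2}6+2\sqrt3\,\Delta .
\]
The resulting bound for $\Delta+Rp$ decreases in $p$ for $p\ge\sqrt3s$, because $s\ge6R$. For $p\le\sqrt3s$ we use $\Delta\le p^2/(12\sqrt3)$. In both cases
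\begin{equation}\label{eq:tri}
T\le\tfrac{\sqrt3}{12}s^2+\sqrt3Rs.
\end{equation}
We insert $\cot\frac\pi{2n}\ge\frac{2n}\pi-\frac{0.53}n$ in~\eqref{eq:lower} and subtract~\eqref{eq:tri}. For $k\ge16$ we use $h\ge\frac12$ and $\alpha\le\pi/16$. The results are as follows.
\begin{center}
\begin{tabular}{ccc}
\toprule
$k$ & lower bound for $F(n)-T$ & positive for\\
\midrule
$10$ & $0.0043s^2-0.047s+0.056$ & $n\ge11$\\
$12$ & $0.0075s^2-0.065s+0.047$ & $n\ge9$\\
$14$ & $0.0094s^2-0.048s+0.041$ & $n\ge6$\\
$\ge16$ & $0.0107s^2-0.058s+0.037$ & $n\ge6$\\
\bottomrule
\end{tabular}
\end{center}
In the eight remaining cases we evaluate $F(n)$ from its definition. The values of $F(n)$ are rounded down and those of~\eqref{eq:tri} are rounded up.
\begin{center}
\small
\begin{tabular}{ccccccccc}
\toprule
$k$ & 10&10&10&10&10&12&12&12\\
$n$ & 6&7&8&9&10&6&7&8\\
\midrule
$F(n)$ & 8.177&10.76&13.63&16.81&20.28&8.098&10.59&13.46\\
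\eqref{eq:tri} & 8.162&10.66&13.45&16.53&19.89&8.092&10.58&13.35\\
\bottomrule
\end{tabular}
\end{center}

\emph{The case $n=5$.} The legs have lengths $2,1,1$. Let $x$ and $y$ be the cosine and sine of half the angle between the short legs. One side of the triangle has length $2y$, and the height over it is at most $2+x$. The squares of the other two sides have sum at most $10+8x$. So
\[
T\le y(2+x)+(1+\varepsilon)\bigl(y+\sqrt{5+4x}\bigr).
\]
We use $\sqrt{5+4x}\le2.262+0.77x$ and $xy\le\frac58-\frac12(y-x)$, and then the Cauchy--Schwarz inequality. This gives $T\le5.692+3.53\varepsilon$. By~\eqref{eq:lower}, $F(5)\ge4h+3.847-1.15\varepsilon$. This suffices for $k\ge14$, where $\varepsilon<0.026$, and for $k=10$, where $4h=2+2\varepsilon$ and $\varepsilon<0.052$. For $k=12$ direct evaluation gives $F(5)>5.84$, while $T<5.82$.

\emph{The case $n=4$.} By~\eqref{eq:lower}, $F(4)\ge3h+2.4142-0.049\alpha^2>3.9$. The points $Y_i$ divide the unit circle into arcs $\gamma_i=2\alpha q_i$ with $q_1+q_2+q_3=k$. The chord of $\gamma_i$ has norm $\sin(\gamma_i/2)$ if $q_i$ is even, and $(1+\varepsilon)\sin(\gamma_i/2)$ if $q_i$ is odd. Put $f(\gamma)=\frac12\sin\gamma+\sin\frac\gamma2$, whose maximum is $f(\frac{2\pi}3)=\frac34\sqrt3$. If all $q_i$ are even, then $T\le\frac94\sqrt3<3.8972$.

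Otherwise exactly two of them are odd, and $T\le\sum f(\gamma_i)+2\varepsilon$. If some $\gamma_i>\pi$, then $f(\gamma_i)\le1$ and $T<3.8$. On $[0,\pi]$ the function $g(\gamma)=\frac34\sqrt3-\frac14(\gamma-\frac{2\pi}3)^2-f(\gamma)$ is nonnegative. Indeed, $g''$ is concave, we have $g=g'=0<g''$ at $\frac{2\pi}3$, and $g(0),g(\pi)>0$. Two of the differences $|\gamma_i-\gamma_j|$ are at least $2\alpha$, so $\sum(\gamma_i-\frac{2\pi}3)^2\ge\frac83\alpha^2$. Therefore
\[
F(4)-T\ge0.017+0.61\alpha^2+3(h-\tfrac12)-2\varepsilon .
\]
This is positive for $k\ge16$, and also for $k=10,14$, where $h-\frac12=\frac\varepsilon2$. For $k=12$ the $q_i$ are not all equal to $4$. The sum of squares is then at least $8\alpha^2$, and $T<3.8972$.
\end{proof}

\subsection*{Upper bound}
Take a marked tree, and fix vertices $v_i$ with $\|X_i\|=\det(v_i,X_i)$. We now forget the tree and keep only its labelled steps and the function $B+\sum\det(v_i,X_i)$.

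Suppose that two disjoint nonempty labels occur. By Lemma~\ref{lem:pairs} the function is jointly affine in all the steps that carry one of these two labels. Choose among these steps one whose linear term is largest, and replace each of the others by a copy of it, with its label. The function does not decrease, and one label disappears. No new label appears, so Lemma~\ref{lem:pairs} remains valid. We repeat this until the nonempty labels intersect pairwise. Then they all have a common element, or they are the three pairs in a set of three pockets.

In the first case let the common element be $N$. The pockets other than $N$ contribute at most $sh$ to $\sum\det(v_i,X_i)$. By Lemma~\ref{lem:pairs} and~\eqref{eq:star} with $v=v_N$, the function is at most $F(n)$.

In the second case the function is affine in the sum of the steps with any one label. So we may make the steps with each label equal. The three lids are then the sides of a triangle as in Lemma~\ref{lem:tripod}, with $m_1+m_2+m_3\le s$, and $B$ is its signed area. Since $F$ is increasing, we again get at most $F(n)$. By Lemma~\ref{lem:area}, $M_k(n)\le A+F(n)$.

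\subsection*{Construction}
The angles $\varphi_j$ are nondecreasing and lie in $(0,\pi)$. So the centres of the rounded semicircle lie in order on the boundary of a convex polygon $P$. By the mixed area formula, the area of the hull $P+K$ is $A$ plus the area of $P$ plus the sum of the norms of the sides of $P$. This is at least $A+sh+\frac12E(\varphi)$.

It remains to show that the cells do not overlap. This means that a sum $X$ of consecutive steps is never an interior point of $2K$. If the angles of these steps differ by at most $\pi/2$, then $\langle X,e\rangle\ge1$ for any of the steps $e$, and we are done. Otherwise $n\ge3$, and two consecutive angles among them are $\frac\pi2-x$ and $\frac\pi2+y$ with $x,y\ge0$. Their difference is a multiple of $2\alpha$ below $\frac\pi3+2\alpha$, so $x+y\le\frac\pi2$. The second coordinate of $X$ is thus at least $\cos x+\sin x\ge1$. If $4\nmid k$, the top of $2K$ has height one. If $4\mid k$, it has height $2R$, but then $x,y\ge\alpha$ and $\cos x+\sin x\ge\cos\alpha+\sin\alpha\ge2R$. This proves Theorem~\ref{thm:even}.

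\section{Zigzag estimates}\label{sec:zigzag}

From now on $k\ge5$ is odd and $n/k$ is sufficiently large. All constants in $O(\cdot)$ are absolute, and $o(\cdot)$ refers to $n/k\to\infty$, uniformly in $k$. In particular $1/n=o(\alpha)$. Rotations by multiples of $\alpha$ preserve marked trees and their values, with a possible change of all signs. Put $\mu=\frac1k\cot\frac\alpha2$. Since $\alpha\le\pi/5$,
\begin{equation}\label{eq:const}
4\delta\le c(2R-1),\qquad 2R-1+2\delta<\tfrac12\sin\alpha,\qquad 0<b\le\tfrac12\sin\alpha .
\end{equation}
The first inequality says $R\sin\alpha\le c$. After division by $\sin\alpha$, the left side of the second increases with $\alpha$, so it suffices to check $k=5$. The third follows from the other two.

\begin{lemma}\label{lem:Q}
Let $W=\sum_iW_i$ and $y_j=\sum_{i<j}(W_i-W/k)$. Then
\[
Q(W_0,\dots,W_{k-1})=\frac\mu2W^2-2\sin^2\frac\alpha2\sum_{0\le i<j<k}\sin\bigl((j-i)\alpha\bigr)(y_i-y_j)^2 .
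\]
\end{lemma}

\begin{proof}
Read indices modulo $k$ and put $\tau_r=|\sin r\alpha|$, so that $\sum\tau_r=k\mu$. Substituting $W_i=W/k+y_{i+1}-y_i$ gives
\[
2Q=\mu W^2+\sum_{i,j}(2\tau_{i-j}-\tau_{i-j-1}-\tau_{i-j+1})y_iy_j .
\]
This matrix has row sums zero and off-diagonal entries $4\tau_{i-j}\sin^2\frac\alpha2$.
\end{proof}

A \emph{fan} is a marked path $x_0,\dots,x_s$ whose marks form an increasing subsequence from $x_0$ to $x_s$. Write $e_j=x_j-x_{j-1}=u(\theta_j)$. The marks cut the steps into \emph{blocks}. Let $\Psi_n$ be the largest value of a fan with $n$ vertices. A \emph{descent} is a pair of consecutive steps $u(\theta+\alpha),u(\theta)$. A fan is \emph{reduced} if each block is a single step or a descent.

We evaluate $\ell$ on such blocks. For the step $u(0)$, the vertices of the first cell lie at odd multiples of $\alpha$ and those of the second at even multiples. By~\eqref{eq:const} the best pair in~\eqref{eq:ell} lies at the angles $-\frac\pi2\pm\frac\alpha2$. It has $\omega=\alpha$ exactly when $k\equiv1\pmod4$, so $\ell=h$. A descent has length $2c$. Its outer normal points to a vertex of its end cells if $k\equiv1\pmod4$ and to the midpoint of an edge otherwise. So $\ell$ is $2Rc$ or $c$, which in both cases equals $2h+b-\frac12\sin\alpha$. Hence a reduced fan with $m$ descent blocks has value
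\begin{equation}\label{eq:fan}
\frac12\sum_{i<j}\det(e_i,e_j)+sh+bm+\ell(x_s,x_0).
\end{equation}
If $v_s$ and $v_0$ are the vertices used in the last term, we put $w=-v_0-v_s$. That term is then $\frac12\det(w,x_s-x_0)+\delta\omega/\alpha$.

A \emph{zigzag} is a reduced fan in which $\theta_{j+1}-\theta_j=\pm\alpha$ for all $j$ and every descent is a block. For a zigzag put
\[
t=(\theta_s-\theta_1)/\alpha,\qquad g_j=\tfrac12(e_j+e_{j+1}),\qquad J=(R+\tfrac12)(e_1-e_s).
\]
Then $|g_j|=c$ and $m=\frac12(s-1-t)$. If $|k-t|\le1$, the choice $v_0=-Re_1$, $v_s=Re_s$ is allowed and has $\omega=(k-t)\alpha$. With this choice \eqref{eq:fan} becomes the number $V$ given by
\begin{multline}\label{eq:V}
2V=\sum_{i<j}\det(g_i,g_j)+\sum_j\det(J,g_j)+2sh+b(n-k-2)\\
+\tfrac k4\sin\alpha+(k-t)(R\sin\alpha+b+2\delta).
\end{multline}
To check this, note that replacing the sequence $e_1,\dots,e_s$ by $\frac12e_1,g_1,\dots,g_{s-1},\frac12e_s$ lowers the sum of the pairwise determinants by $\frac t4\sin\alpha$, and that $\det(e_1,e_s)=(k-t)\sin\alpha$.

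The path $Z(L)$ is a zigzag, and we write $V(L)$ for its number $V$. For even $n$ the two sums in~\eqref{eq:V} add up to $c^2Q(L_0+2R+1,L_1,\dots,L_{k-1})$. For odd $n$ they add up to $c^2Q(L_0+\lambda,L_1,\dots,L_{k-2},L_{k-1}+\lambda)-c^2\lambda^2\sin\alpha$, where $\lambda=(2R+1)/(2c^2)$. By rounding partial sums we can choose an admissible $L$ for which all $y_j$ in Lemma~\ref{lem:Q} are $O(1)$. Hence
\begin{equation}\label{eq:asym}
\max_LV(L)=\frac\mu4\Bigl(c(n-2)+(2R+1)c^{(-1)^n}\Bigr)^2+\Bigl(h+\frac b2\Bigr)n+O(1).
\end{equation}
In particular $\Phi_n\ge\Psi_n\ge\frac14c^2\mu n^2-O(n)$, and here $\frac14c^2\mu>0.139$.

\begin{lemma}\label{lem:grow}
We have $\Phi_n-\Phi_{n-2}\ge n/2$ and $\Psi_n-\Psi_{n-2}\ge n/2$.
\end{lemma}

\begin{proof}
An optimal marked tree or fan with $n-2$ vertices has $B\ge0.139n^2-O(n)$. Let $\nu_e$ be the gradient of the quadratic form $B$ with respect to the edge vector $e$. Since $2B=\sum\langle e,\nu_e\rangle$, some edge has $|\nu_e|\ge0.278n-O(1)$. Lengthen this edge to a path of three edges by inserting the steps of $U$ and of $-U$ closest in direction to $\nu_e$. This raises $B$ by at least $(1+\cos\alpha)|\nu_e|\ge0.502n-O(1)$. The marks keep their signs, so the other terms change by $O(1)$.
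\end{proof}

\begin{lemma}\label{lem:fan}
We have $\Psi_n=\max_LV(L)$. For a maximising $L$ the cells of $Z(L)$ do not overlap.
\end{lemma}

\begin{proof}
\emph{The blocks.} Take an optimal fan. With the vertices in all terms $\ell$ fixed, its value is affine in the sum of any one block. So we may assume that each block with at least two steps alternates between two vectors $e=u(\theta)$ and $f=u(\theta+\alpha)$. We cut it into single steps and descents. For a block $(fe)^q$ this does not change the value. For $e(fe)^q$ or $(fe)^qf$ with $q\ge1$ the gain is at least
\[
\tfrac q2\sin\alpha+(Rc-\delta)+qc-\bigl(Rc(2q+1)+\delta\bigr).
\]
For $e(fe)^qf$ with $q\ge0$ it is at least
\[
(q+\tfrac12)\sin\alpha+2(Rc-\delta)+qc-2Rc(q+1).
\]
Both numbers are positive by~\eqref{eq:const}. So some optimal fan is reduced. We now consider any optimal reduced fan.

\emph{The shape.} Put the origin at $\frac12(x_0+x_s)$. With the vertices in all terms $\ell$ fixed, the value is an affine function of $e_j$ with linear part $\det(x_j+O(1),\,\cdot\,)$. By~\eqref{eq:fan}, deleting $e_j$ and $e_{j+1}$ costs at most $2|x_j|+O(1)$. Lemma~\ref{lem:grow} therefore gives $|x_j|\ge n/5$ for all $j$. Put $\xi_j=\arg x_j+\frac\pi2$, with the arguments chosen continuously along the path. Each step is the best of its $k$ possibilities, so we may choose the angles $\theta_j$ with
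\begin{equation}\label{eq:tangent}
|\theta_j-\xi_j|\le\alpha+O(1/n).
\end{equation}
Hence $0<\xi_j-\xi_{j-1}\le\arcsin(5/n)$. As $\xi_s-\xi_0$ is an odd multiple of $\pi$, it equals $\pi$. For $j\ge i+2$, the distance $|x_j-x_i|$ is thus at least the distance from $x_i$ to the ray through $x_{i+2}$. By~\eqref{eq:tangent} this is at least $2\cos\alpha-o(1)>2R$. So the cells do not overlap.

The difference $\theta_{j+1}-\theta_j$ is an odd multiple of $\alpha$, so it is $\pm\alpha$ by~\eqref{eq:tangent}. If a reduced fan has three consecutive angles $\theta+\alpha,\theta,\theta-\alpha$, we can \emph{exchange} the first and the third. This raises the first term of~\eqref{eq:fan} by $2\sin\alpha+\sin2\alpha$ and breaks at most two descent blocks, so it gains more than $b$. Thus the descents of our fan are disjoint. Since $b>0$ they are all blocks, and the fan is a zigzag.

\emph{The ends.} Let $v_s,v_0$ attain $\ell(x_s,x_0)$. We claim that $v_0=-Re_1$ and $v_s=Re_s$. Reflecting and reversing the path exchanges these statements, so we prove the first. Put $D=x_s-x_0=(D_1,D_2)$.

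The directions of $-v_0$ and $-v_s$ are within $\alpha+O(1/n)$ of $\xi_0$. This is clear for odd $n$. For even $n$, comparing $w$ with its rotations by $\pm\alpha$ and using $\delta=O(\alpha)$ shows that its direction is within $\frac\alpha2+O(1/n)$ of $\xi_0$, which gives the same bound.

Suppose that $e_1\ne-v_0/R$. Both vectors lie in $\sigma(x_0)U$, so after a rotation they are $u(\alpha)$ and $u(-\alpha)$ in some order. Then $\xi_0=O(1/n)$, $\theta_2=0$, $D_1=O(1)$ and $D_2\ge n/3$.

Let $n$ be odd. Delete $e_1$, append the step $u(\pi)$ and use $w=2Ru(0)$. In~\eqref{eq:fan} the terms
\[
\tfrac12\det(w+e_1,D)=(R+\tfrac12)D_2\cos\alpha+O(\alpha)
\]
are replaced by $(R+\frac12)D_2+O(\alpha)$, and at most one descent is lost. The gain is at least $(1-\cos\alpha)D_2-O(\alpha)$. This is positive because $n\alpha$ is large, a contradiction.

Let $n$ be even. Then $\theta_s=\pi$ and $v_s=-Ru(0)$. Put $p_\pm=u(0)+u(\pm\alpha)$. Both choices $w=Rp_\pm$ are allowed, and the value with $Rp_+$ minus the value with $Rp_-$ is $2\delta-RD_1\sin\alpha$.

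If $e_1=u(-\alpha)$ and $w=Rp_+$, then $D_1\le R(1-\cos\alpha)$. Replacing $e_1$ by $u(\alpha)$ gains $\sin\alpha\,(R(1+\cos\alpha)+\cos\alpha-D_1)>0$, a contradiction.

If $e_1=u(\alpha)$ and $w=Rp_-$, then $D_1>0$. Delete $e_1,e_2$, append $u(\pi-\alpha),u(\pi)$ and use $w=Rp_+$. Apart from the term $bm$, the gain is
\begin{multline*}
\tfrac12(1-R)\det(p_--p_+,D-p_+)+\sin\alpha+2\delta\\
=\sin\alpha\,\bigl(1+(1-R)(D_1-1-\cos\alpha)\bigr)+2\delta .
\end{multline*}
This is positive because $0<1-R<\frac12$. We have lost the first descent. If $\theta_{s-1}=\pi-\alpha$, the angles $\pi,\pi-\alpha$ give a new descent block. If $\theta_{s-1}=\pi+\alpha$, the new path contains $\pi+\alpha,\pi,\pi-\alpha$, and an exchange gains more than $b$. Either way we have a contradiction, and the claim follows.

\emph{The value.} By the claim and~\eqref{eq:tangent}, we have $t=k$ for odd $n$ and $t=k\pm1$ for even $n$, and the value is given by~\eqref{eq:V}. Rotate so that $J$ has direction $0$ or $\frac\alpha2$, respectively. Let $L_j$ count the vectors $g_i$ parallel to $u((j+\frac12)\alpha)$. The angle crosses an interval $[j\alpha,(j+1)\alpha]$ an odd number of times exactly when this interval lies between $\theta_1$ and $\theta_s$. So $L$ is admissible. Replace the determinants and $k-t$ in~\eqref{eq:V} by their absolute values. The result is $2V(L)$, so $\Psi_n\le V(L)$. Conversely every $Z(L)$ is a reduced fan of value at least $V(L)$. For a maximising $L$ it is optimal, so its cells do not overlap.
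\end{proof}

\section{Proof of Theorem~\ref{thm:odd}}\label{sec:odd}

\subsection*{Upper bound}
We show that $\Phi_n=\Psi_n$. Take a marked tree of value $\Phi_n$.

\emph{There are few leaves.} An unmarked leaf can be deleted at no cost. A marked leaf is marked once, say between the lids $X$ and $X'$. Moving its mark to its neighbour and deleting the leaf costs at most
\begin{equation}\label{eq:leaf}
\tfrac12|X+X'|+\tfrac12(R-\tfrac12)(|X|+|X'|)+O(1).
\end{equation}
The first term bounds the change of $B$. For the second, put $H_\pm(X)=\max_{v\in\pm K}\det(v,X)$. Then $\frac12|X|\le H_\pm(X)\le R|X|$, and $\ell(x,y)$ differs by at most $\delta$ from the mean of $H_{\sigma(x)}(y-x)$ and $H_{\sigma(y)}(y-x)$.

The costs~\eqref{eq:leaf} of all leaves add up to $O(n)$. If there are $q\ge3$ leaves, we can therefore delete two in turn at cost $O(n/q)$. Lemma~\ref{lem:grow} gives $q=O(1)$.

\emph{The directions are evenly distributed.} The tree consists of $O(1)$ paths whose inner vertices have degree two. Along these paths we group all but $O(1)$ edges into consecutive pairs, called \emph{links}. The vector of a link is a difference of two elements of $U$. It has length at most $2c$ and is parallel to one of the $k$ directions $u((j+\frac12)\alpha)$. Let $W_j$ be the total length of the links in direction $j$, so that $W=\sum W_j\le cn$.

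For the next estimates, move all marks at the middle vertex of a link to one fixed end of that link. This changes $B$ by $O(n)$ and each lid by $O(1)$, and each link now has a label. By Lemma~\ref{lem:pairs}, the sum of $|\det(G,G')|$ over the interacting pairs of links is at least $\frac12c^2\mu n^2-O(n)$. The sum over all pairs is $Q(W_0,\dots,W_{k-1})$. So Lemma~\ref{lem:Q} gives $W=cn-O(1)$ and
\begin{equation}\label{eq:stable}
\sum_{\text{not interacting}}|\det(G,G')|=O(n),\qquad
\alpha^2\sum_{i<j}\tau_{i-j}(y_i-y_j)^2=O(n).
\end{equation}

Suppose that $y_i-y_j=\rho n>0$. Since $y_{l+1}-y_l\ge-n/k$ cyclically, we have $y_l\ge y_i-\rho n/3$ for at least $\rho k/3$ indices $l$, and $y_l\le y_j+\rho n/3$ for at least $\rho k/3$ other indices. The weights $\tau$ between these two sets add up to at least a constant times $\rho^3k^2$. So \eqref{eq:stable} gives $\rho^5n^2=O(n)$. Consequently any $r$ cyclically consecutive directions carry total length $rcn/k+o(n)$.

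\emph{One pocket contains almost all edges.} Call a link $G$ \emph{good} if $|G|\ge1$ and the sum of $|\det(G,G')|$ over the links $G'$ that do not interact with it is at most $\sqrt n$. Since $W=cn-O(1)$, only $O(1)$ links are shorter than one. By~\eqref{eq:stable} all but $O(\sqrt n)$ links are good.

Choose four intervals of at least $k/20$ directions each, with angles at least $\pi/20$ between different intervals. Each contains at least a constant times $n$ good links. By~\eqref{eq:stable} only $O(n)$ pairs of good links from different intervals fail to interact. So we can choose four good links, one from each interval, that interact pairwise. Their labels are four distinct pairwise intersecting pairs, so they have a common element, say $N$.

A link outside pocket $N$ interacts with at most two of these four. It therefore fails to interact with one that makes an angle of at least $\pi/40$ with it. Since the four links are good, only $O(\sqrt n)$ links lie outside pocket $N$. Hence the number $d$ of edges outside pocket $N$ in the original marked tree is $O(\sqrt n)$.

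\emph{The other lids are short.} Let $i\ne N$. Up to $o(n)$, the lid $X_i$ is a signed sum of the links with label $\{i,N\}$. These do not interact with each other. If none is good, their total length is $o(n)$. If one is good, all but $O(n^{3/4})$ of their length lies within the angle $n^{-1/4}$ of its direction. In both cases $|X_i|\le cn/k+o(n)$. For $k=5$ we get more. Up to $o(n)$, each such lid is a signed sum of links of a single direction, and different lids use different links. Different directions make an angle of at least $\alpha$, so $|X_i+X_j|\le2c^2n/5+o(n)$ for distinct $i,j\ne N$.

\emph{Pruning.} Delete the $d$ edges outside pocket $N$, one leaf at a time. Lid $N$ is never involved, and every other lid changes by $o(n)$ in total. By~\eqref{eq:leaf} each deletion costs at most $(c^2+(R-\frac12)c)n/5+o(n)$ if $k=5$, and at most $(R+\frac12)n/7+o(n)$ if $k\ge7$. Both are below $0.205n$. What remains is a fan, so
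\[
\Psi_n\le\Phi_n\le\Psi_{n-d}+0.205\,dn .
\]
On the other hand, Lemma~\ref{lem:fan} and~\eqref{eq:asym} give, for $n-d<j\le n$,
\[
\Psi_j-\Psi_{j-1}\ge\frac\mu2\bigl(c^2-(2R+1)(1-c^2)\bigr)j-O(1)\ge0.212\,j-O(1).
\]
Here the coefficient increases with $k$ and equals $0.2126\ldots$ for $k=5$. Hence $d=0$ and $\Phi_n=\Psi_n$. By Lemmas~\ref{lem:area} and~\ref{lem:fan}, $M_k(n)\le A+\max_LV(L)$.

\subsection*{Construction}
Let $L$ maximise $V(L)$. By Lemma~\ref{lem:fan} the cells of $Z(L)$ form a $k$-polyomino. The directions of its blocks are nondecreasing and lie in $[0,\pi]$. For each block join the two cell vertices that attain $\ell$, making the same choice for parallel descents. This segment has the direction of the block, and both its ends are extreme in their cells for its outer normal. Start at $x_0-Re_1$, pass through these segments in order and finish at $x_s+Re_s$, following the boundaries of the marked cells counterclockwise in between. The edge directions of this path are nondecreasing and lie in $[-\frac\pi2,\frac{3\pi}2]$.

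Close the path by a segment, which points downwards. Almost every horizontal line meets the closed polygon at most twice, so its winding number is at most one. Its signed area is therefore at most the area of the hull. By the computation in Lemma~\ref{lem:area}, the signed area~\eqref{eq:shoe} equals $A+V(L)$. Hence $M_k(n)=A+\max_LV(L)$.

For even $n$ this is the stated formula, by~\eqref{eq:V} with $t=k-1$. For odd $n$, formula~\eqref{eq:fan} gives $V(L)=sh+\frac b2(n-k-2)+\frac12E(\theta)$, and the angles $\theta$ of $Z(L)$ satisfy the hypotheses of Lemma~\ref{lem:round}. Since $n>k$, we have $\varphi_1=0$, $\varphi_s=\pi$, $\varphi_{j+1}-\varphi_j=\pm\alpha$ and $\varphi_{j+2}\ge\varphi_j$. So the rounded semicircle is one of the paths $Z(L)$, and by Lemma~\ref{lem:round} it is a best one. This proves Theorem~\ref{thm:odd}.

\section{Open problems}\label{sec:open}

\begin{itemize}
\item Determine $M_k(n)$ for odd $k\ge5$ and $n<Ck$. For each $k$ this is a finite problem.
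\item For odd $k$ and even $n$, Lemma~\ref{lem:Q} turns the maximum in Theorem~\ref{thm:odd} into a closest vector problem in dimension $k-1$, which for large $n$ depends only on $n$ modulo $2k$. Does it have a solution in closed form?
\item Describe all extremal systems. For $k=6$ there is only one up to congruence~\cite{Gaur}. For $k=8$ and $n=4$, three legs at angles $90^\circ$, $135^\circ$ and $135^\circ$ tie with the rounded semicircle.
\end{itemize}

\end{document}
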